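# A cancellation proof that higher-order causal theories model BV-logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simmons and Kissinger proved that $\mathrm{Caus}[\mathcal C]$ is a BV-category for every additive precausal category $\mathcal C$, with one-way signalling as the self-dual sequential product. Their argument adjoins negatives to $\mathcal C$ and develops dual bases and affine geometry there. We give a short proof that stays inside $\mathcal C$. It rests on one lemma: a wire disconnects when the process below it is constant on normalised effects and the process above it is constant on normalised states. The lemma is proved by adding a complement and cancelling it again. Self-duality, associativity and interchange each use it once. We also recover the other characterisations of the sequential product, zero systems included.

## 1 Introduction

A process $f:A\to B$ is *causal* [4] when it preserves a chosen family of discarding effects $\top$. Writing composition from left to right:

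$$f;\top_B=\top_A .$$

In classical and quantum theory this is a mild condition. Any process can be made causal by scaling it down and adding a failure branch that prepares a fixed state. We will see that this familiar device accounts for the logic of one-way signalling at all orders.

Our setting is the category $\mathrm{Caus}[\mathcal C]$ of Kissinger and Uijlen [12], whose types describe states, channels, maps on channels, and so on. It is $*$-autonomous, so it has a tensor and a par. Simmons and Kissinger [14] placed between these a product $\mathbf A<\mathbf B$ of processes that cannot signal from $\mathbf B$ to $\mathbf A$. For additive precausal $\mathcal C$, they proved that it is self-dual and makes $\mathrm{Caus}[\mathcal C]$ a BV-category, the structure proposed by Blute, Panangaden and Slavnov [3] to interpret Guglielmi's logic BV [6].

The proof in [14] has several layers. It embeds $\mathcal C$ in a category with subtraction, builds dual bases by Gaussian elimination, identifies double duals with affine hulls, and deduces a factorisation theorem for types with one state. It then expands one-way signalling processes in specially chosen bases. Self-duality, associativity and interchange are computed from these expansions.

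The sequel [15] works with the same linear algebra. In the quantum case, sequential products have also been described by projectors [8] and by affine subspaces [11]. Acclavio, Straßburger and Zamdzhiev [1] build on [14] to show that a strict version of the quantum model meets a stronger definition. Hefford and Wilson [7], following Atkey and Kokke [2], obtain other BV-categories from the Chu construction, starting from a category that already has an interchange law.

In this paper we replace all of those layers with Lemma 5, whose proof is the completion device above followed by a cancellation. The BV theorem then needs no subtraction, dual bases or affine hulls. One description of $\mathbf A<\mathbf B$ in [14] has subtraction in its definition. We recover it too, but nothing else depends on it.

Two ingredients are taken from [14]: testing a composite on causal states to show that it disconnects, and detecting signalling with a one-bit memory and a pair of complementary states. The contribution here is Lemma 5 and the derivation of the BV structure from it. All proofs are in the appendices, and none assumes a result of [14].

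## 2 Higher-Order Causal Types

Let $\mathcal C$ be compact closed, with effects $\top_A:A\to I$ satisfying $\top_{A\otimes B}=\top_A\otimes\top_B$ and $\top_I=1$. As in [12, 14], we suppress the canonical isomorphisms, including $A^{**}\cong A$ and $(A\otimes B)^*\cong A^*\otimes B^*$. We bend wires freely, so an effect on $A$ is also a state of $A^*$. The *uniform state* $u_A$ is the transpose of $\top_{A^*}$.

For a state $h$ and an effect $k$ on $A\otimes B$, we write partial applications as

$$h(-,\pi):=h;(\mathrm{id}_A\otimes\pi),\qquad k(-,b):=(\mathrm{id}_A\otimes b);k,$$

and likewise in the other argument.

**Definition 1.** The *dual* of a set $c$ of states of $A$ is $c^*:=\{\pi:A\to I\mid \rho;\pi=1\text{ for all }\rho\in c\}$. The set $c$ is *closed* if $c=c^{**}$. It is *flat* if $A$ is a zero system, or if $c$ contains an invertible multiple of $u_A$ and $c^*$ contains an invertible multiple of $\top_A$.

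Duality reverses inclusions and $c\subseteq c^{**}$, so every dual set is closed.

**Definition 2.** The objects of $\mathrm{Caus}[\mathcal C]$, called *types*, are pairs $\mathbf A=(A,c_{\mathbf A})$ with $c_{\mathbf A}$ closed and flat. The morphisms $\mathbf A\to\mathbf B$ are the processes $A\to B$ that send $c_{\mathbf A}$ into $c_{\mathbf B}$. We put

$$\begin{aligned}
\mathbf A^*&:=(A^*,c_{\mathbf A}^*), &\qquad \mathbf A\otimes\mathbf B&:=\big(A\otimes B,\ \{a\otimes b\mid a\in c_{\mathbf A},\,b\in c_{\mathbf B}\}^{**}\big),\\
\mathbf I&:=(I,\{1\}), & \mathbf A\mathbin{⅋}\mathbf B&:=(\mathbf A^*\otimes\mathbf B^*)^*.
\end{aligned}$$

Since $c_{\mathbf A}$ is closed, the definition of par unfolds to

$$h\in c_{\mathbf A⅋\mathbf B}\iff h(-,\pi)\in c_{\mathbf A}\ \text{ for all }\pi\in c_{\mathbf B}^*. \tag{1}$$

The next result is standard [10, 12]. We include its proof to cover zero systems.

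**Proposition 3.** $\mathrm{Caus}[\mathcal C]$ is $*$-autonomous, and the faithful forgetful functor to $\mathcal C$ preserves this structure.

## 3 Additive Precausal Categories

Finite products in a compact closed category are biproducts [9]. Processes can then be added, and composition and tensor are additive in each argument.

**Definition 4** ([14]). A compact closed category with finite products is *additive precausal* if the following hold.

- **APC1.** It has discarding effects as in Section 2, and $\top_{A\oplus B}=[\top_A,\top_B]$.
- **APC2.** The scalar $u_A;\top_A$ is invertible whenever $A$ is non-zero.
- **APC3.** Each $A$ has finitely many causal states $\rho_i$ such that processes out of $A$ that agree on every $\rho_i$ are equal.
- **APC4.** Addition of scalars is cancellative, and non-zero scalars are invertible. Scalars are totally pre-ordered: for any $x,y$ there is $z$ with $x+z=y$ or $x=y+z$.
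- **APC5.** For every effect $r$ on $A$ there are an effect $r'$ and a scalar $\lambda$ with $r+r'=\lambda\top_A$.

Fix such a category $\mathcal C$. We assume $0\ne1$, since otherwise every hom-set is a singleton and all our claims are trivial. Three consequences of the axioms are immediate.

- In APC5 we may take $\lambda$ invertible. If $\lambda=0$, add $\top_A$ to $r'$.
- Addition of processes is cancellative. Bend them into effects, evaluate on the states of APC3, and cancel scalars.
- Each system $Z$ carries a *first-order type* $\mathbf Z=(Z,\{\top_Z\}^*)$. It is flat by APC2, and $c_{\mathbf Z}^*=\{\top_Z\}$ by APC3.

The following lemma is our main tool.

**Lemma 5** (Disconnection). Let $\mathbf B$ be a type. Let $h:X\to B$, $k:B\to Y$, $r:X\to I$ and $s:I\to Y$ be processes of $\mathcal C$ such that

$$h;\pi=r\ \text{ for all }\pi\in c_{\mathbf B}^*,\qquad b;k=s\ \text{ for all }b\in c_{\mathbf B}.$$

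Then $h;k=r;s$.

The idea is to complete $h$ to a process that sends causal states into $c_{\mathbf B}$, where $k$ is constant. The added branch also lands where $k$ is constant, so its contribution can be cancelled.

We will use the lemma with the input of $h$ bent into an output. If $h$ is a state of $A\otimes B$ with $h(-,\pi)=r$ for all $\pi\in c_{\mathbf B}^*$, and $k,s$ are as above, then

$$h;(\mathrm{id}_A\otimes k)=r\otimes s. \tag{2}$$

## 4 One-Way Signalling Types

There are three ways in [14] to say that $\mathbf A$ comes before $\mathbf B$. The third uses the category $\mathrm{Sub}(\mathcal C)$ of formal differences of processes, recalled in Appendix A.

**Definition 6.** Let $\mathbf A,\mathbf B$ be types and let $h$ be a state of $A\otimes B$.

- $h\in c_{\mathbf A}<c_{\mathbf B}$ (*one-way signalling*) if some $r\in c_{\mathbf A}$, called a *residual*, satisfies $h(-,\pi)=r$ for all $\pi\in c_{\mathbf B}^*$.
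- $h\in c_{\mathbf A}\triangleleft c_{\mathbf B}$ (*semi-localisable*) if $h$ is obtained by joining some $m\in c_{\mathbf A⅋\mathbf Z}$ and $n\in c_{\mathbf Z^*⅋\mathbf B}$ along a first-order type $\mathbf Z$.
- $h\in c_{\mathbf A}\oslash c_{\mathbf B}$ if $h$ is a finite sum $\sum_i f_i\otimes g_i$, where the $f_i$ are states of $A$ in $\mathrm{Sub}(\mathcal C)$ with $\sum_i f_i\in c_{\mathbf A}$, and each $g_i\in c_{\mathbf B}$.

Reading $n$ as a process $Z\to B$ and using (1), semi-localisability says that

$$h=m;(\mathrm{id}_A\otimes n),\qquad m(-,\top_Z)\in c_{\mathbf A},\qquad n;\pi=\top_Z\ \text{ for all }\pi\in c_{\mathbf B}^*. \tag{3}$$

The second and third sets are therefore contained in the first, with residuals $m(-,\top_Z)$ and $\sum_i f_i$. By (1), all three lie in $c_{\mathbf A⅋\mathbf B}$, which [14] includes as part of their definitions.

**Theorem 7** ([14]). For all types $\mathbf A$ and $\mathbf B$,

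$$c_{\mathbf A}<c_{\mathbf B}\;=\;(c_{\mathbf A}^*<c_{\mathbf B}^*)^*\;=\;(c_{\mathbf A}\triangleleft c_{\mathbf B})^{**}\;=\;c_{\mathbf A}\oslash c_{\mathbf B}.$$

In particular $c_{\mathbf A}<c_{\mathbf B}$ is closed. It contains the products of states from $c_{\mathbf A}$ and $c_{\mathbf B}$, and its dual contains the products of effects from $c_{\mathbf A}^*$ and $c_{\mathbf B}^*$. It is thus flat when $A$ and $B$ are non-zero, and otherwise $A\otimes B$ is zero. So $\mathbf A<\mathbf B:=(A\otimes B,\ c_{\mathbf A}<c_{\mathbf B})$ is a type.

The completion behind Lemma 5 also writes a one-way signalling process explicitly as an affine combination of three semi-localisable ones, two of which are products.

**Proposition 8.** Let $A,B$ be non-zero and let $h\in c_{\mathbf A}<c_{\mathbf B}$ have residual $r$. There are $a\in c_{\mathbf A}$, $b\in c_{\mathbf B}$, $h'\in c_{\mathbf A}\triangleleft c_{\mathbf B}$ and a scalar $\nu$ with $h+\nu\,a\otimes b=\nu h'+r\otimes b$.

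We now turn to the logical structure.

**Definition 9** ([3], as used in [14]). A *BV-category* is a symmetric linearly distributive category with a further monoidal structure $(<,I_<)$, natural transformations

$$\begin{aligned}
w_\otimes&:(A<B)\otimes(C<D)\to(A\otimes C)<(B\otimes D),\\
w_{⅋}&:(A\mathbin{⅋}C)<(B\mathbin{⅋}D)\to(A<B)\mathbin{⅋}(C<D),
\end{aligned}$$

and maps $I_\otimes\to I_\otimes<I_\otimes$ and $I_{⅋}<I_{⅋}\to I_{⅋}$. These must be compatible with the associators, unitors, symmetries and linear distributors [3, Definition 4.1]. There must also be an isomix isomorphism $I_<\to I_\otimes$ whose inverse is a counit for $I_\otimes\to I_\otimes<I_\otimes$.

We need only the shape of these axioms. Each equates two composites of the listed maps, with every object variable occurring once in the source and once in the target.

**Theorem 10** ([14]). For every additive precausal category $\mathcal C$, the product $<$ makes $\mathrm{Caus}[\mathcal C]$ a BV-category.

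## 5 Conclusion

The BV structure of $\mathrm{Caus}[\mathcal C]$ comes from completing processes to causal ones, testing them on causal states, and cancelling. The finiteness in APC3 and the total pre-order in APC4 enter only in the comparison with $\oslash$. Theorem 10 and the first two equalities of Theorem 7 hold without them.

This allows further base categories. Consider matrices over the semiring $\{(0,0)\}\cup\mathbb R_{>0}^2$ with componentwise operations. Every axiom except the total pre-order holds; for APC5, take $\lambda$ to be the sum of the entries of $r$. Differences of scalars form the ring $\mathbb R^2$, which is not a field, but we still obtain a BV-category.

We do still need causal states to separate processes. The argument therefore does not cover theories without local tomography, such as real quantum theory.

## A Formal Differences

This appendix is used only for the equality involving $\oslash$.

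Each hom-monoid of $\mathcal C$ is cancellative, so it embeds in its group of formal differences. Composition and tensor extend uniquely by biadditivity. The result is a compact closed category $\mathrm{Sub}(\mathcal C)$ containing $\mathcal C$.

**Lemma 11.** For every system $X$ there are finitely many causal states $\rho_i$ in $\mathcal C$ and effects $e_i$ in $\mathrm{Sub}(\mathcal C)$ with $\mathrm{id}_X=\sum_i e_i;\rho_i$.

*Proof.* By APC4, every scalar of $\mathrm{Sub}(\mathcal C)$ is $\pm z$ for a scalar $z$ of $\mathcal C$, so these scalars form a field $K$. The states in APC3 still separate processes, because $\rho_i;(f-f')=0$ for all $i$ forces $f=f'$. The same fact for $X^*$ shows that effects separate the states of $X$.

Keep a maximal linearly independent subfamily $\rho_1,\dots,\rho_n$, which still separates processes. The linear map $e\mapsto(\rho_i;e)_i\in K^n$ is onto, since otherwise a non-trivial combination of the $\rho_i$ would vanish on every effect. Choose $e_j$ with $\rho_i;e_j=\delta_{ij}$. Then $\sum_j e_j;\rho_j$ agrees with the identity on each $\rho_i$. ∎

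## B Proofs for Section 2

We record one fact about closure:

$$\text{if $f$ sends $c$ into a closed set $d$, then $f$ sends $c^{**}$ into $d$.} \tag{4}$$

Indeed, $f;\pi\in c^*$ for each $\pi\in d^*$, so $\rho;f;\pi=1$ for every $\rho\in c^{**}$.

**Proposition** (Restatement of Proposition 3). $\mathrm{Caus}[\mathcal C]$ is $*$-autonomous, and the faithful forgetful functor to $\mathcal C$ preserves this structure.

*Proof.* Duality exchanges the two flatness conditions. Flatness of $\mathbf A\otimes\mathbf B$ is witnessed by products of the witnesses for the factors, unless a factor is zero, in which case so is $A\otimes B$. Transposes of morphisms are morphisms, as in the proof of (4), so $(-)^*$ is an involutive contravariant functor. By (4), tensors of morphisms are morphisms, and the symmetry and unitors are isomorphisms of types.

Let $T$ be the set of effects on $A\otimes B\otimes C$ that equal $1$ on all products of states from $c_{\mathbf A}$, $c_{\mathbf B}$ and $c_{\mathbf C}$. Applying (4) with one argument fixed shows that $T$ is the dual set of both $(\mathbf A\otimes\mathbf B)\otimes\mathbf C$ and $\mathbf A\otimes(\mathbf B\otimes\mathbf C)$. Hence the associator is an isomorphism of types. After bending wires, the morphisms $\mathbf A\otimes\mathbf B\to\mathbf C^*$ and the morphisms $\mathbf A\to(\mathbf B\otimes\mathbf C)^*$ are also both $T$. This is the natural bijection required for $*$-autonomy. ∎

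## C Proofs for Section 3

**Lemma** (Restatement of Lemma 5). If $h;\pi=r$ for all $\pi\in c_{\mathbf B}^*$ and $b;k=s$ for all $b\in c_{\mathbf B}$, then $h;k=r;s$.

*Proof.* If $c_{\mathbf B}$ is empty, then $B$ is zero and $0\in c_{\mathbf B}^*$, so $h=0$ and $r=0$. Otherwise pick $b\in c_{\mathbf B}$, choose $r'$ and an invertible $\lambda$ with $r+r'=\lambda\top_X$, and set

$$g:=\lambda^{-1}(h+r';b). \tag{5}$$

Then $g;\pi=\top_X$ for every $\pi\in c_{\mathbf B}^*$. So each causal state $\rho$ of $X$ has $\rho;g\in c_{\mathbf B}^{**}=c_{\mathbf B}$, and hence $\rho;g;k=s$. By APC3, $g;k=\top_X;s$. Multiplying by $\lambda$ gives

$$h;k+r';s\;=\;r;s+r';s,$$

and we cancel $r';s$. ∎

## D Proofs for Section 4

We read $c_{\mathbf A}^*<c_{\mathbf B}^*$ as the set of effects $k$ on $A\otimes B$ with a residual $s\in c_{\mathbf A}^*$, meaning that $k(-,b)=s$ for all $b\in c_{\mathbf B}$. Bending the wire $A$ turns $k$ into a process $\hat k:B\to A^*$ with $b;\hat k=s$ for all $b\in c_{\mathbf B}$.

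**Lemma 12.** $c_{\mathbf A}^*<c_{\mathbf B}^*\subseteq(c_{\mathbf A}<c_{\mathbf B})^*$.

*Proof.* Let $h\in c_{\mathbf A}<c_{\mathbf B}$ and $k\in c_{\mathbf A}^*<c_{\mathbf B}^*$ have residuals $r$ and $s$. By (2), $h;(\mathrm{id}_A\otimes\hat k)=r\otimes s$. Joining $A$ to $A^*$ with a cap gives $h;k=r;s=1$. ∎

**Lemma 13.** $(c_{\mathbf A}\triangleleft c_{\mathbf B})^*\subseteq c_{\mathbf A}^*<c_{\mathbf B}^*$.

*Proof.* Let $k\in(c_{\mathbf A}\triangleleft c_{\mathbf B})^*$, and suppose first that there is some $b_0\in c_{\mathbf B}$. For each $a\in c_{\mathbf A}$, the state $a\otimes b_0$ is semi-localisable with $Z=I$. Hence $k(-,b_0)\in c_{\mathbf A}^*$. We show that $k(-,b)=k(-,b_0)$ for every $b\in c_{\mathbf B}$.

This is trivial if $A$ is zero. Otherwise let $x$ be any state of $A$. By APC5 for $A^*$ and flatness, there is a state $x'$ with $x+x'=\lambda a$, where $a\in c_{\mathbf A}$ and $\lambda$ is invertible. Take $Z=I\oplus I$, with injections $\iota_1,\iota_2$, and put

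$$m=\lambda^{-1}(x\otimes\iota_1+x'\otimes\iota_2),\qquad n=[b,b_0].$$

These satisfy (3), so $k$ takes the value $1$ on their composite. That is,

$$k(x,b)+k(x',b_0)=\lambda .$$

The same equation holds with $b_0$ in place of $b$. Cancelling gives $k(x,b)=k(x,b_0)$, and APC3 gives $k(-,b)=k(-,b_0)$.

If $c_{\mathbf B}$ is empty, any element of $c_{\mathbf A}^*$ is a residual, so we need only show that one exists. If none did, then $0\in c_{\mathbf A}$. Taking $Z$ to be the zero system in (3) would make the zero state semi-localisable, contradicting $0;k\ne1$. ∎

**Theorem** (Restatement of Theorem 7). $c_{\mathbf A}<c_{\mathbf B}=(c_{\mathbf A}^*<c_{\mathbf B}^*)^*=(c_{\mathbf A}\triangleleft c_{\mathbf B})^{**}=c_{\mathbf A}\oslash c_{\mathbf B}$.

*Proof.* Lemmas 12 and 13, together with $c_{\mathbf A}\triangleleft c_{\mathbf B}\subseteq c_{\mathbf A}<c_{\mathbf B}$, give

$$c_{\mathbf A}^*<c_{\mathbf B}^*\ \subseteq\ (c_{\mathbf A}<c_{\mathbf B})^*\ \subseteq\ (c_{\mathbf A}\triangleleft c_{\mathbf B})^*\ \subseteq\ c_{\mathbf A}^*<c_{\mathbf B}^* .$$

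All these sets are therefore equal. Applying this to $\mathbf A^*,\mathbf B^*$ gives the first equality of the theorem. Dualising the last two sets gives the second.

It remains to show $c_{\mathbf A}<c_{\mathbf B}\subseteq c_{\mathbf A}\oslash c_{\mathbf B}$, the converse having been noted after (3). Let $h$ have residual $r$, and read both as processes out of $X=A^*$. If $c_{\mathbf B}$ is empty, then $h=0$ and $r=0$, and the empty sum will do. Otherwise (5) and Lemma 11 give

$$h=\lambda g-r';b=\sum_i(\lambda e_i);(\rho_i;g)+(-r');b .$$

The states $\rho_i;g$ and $b$ lie in $c_{\mathbf B}$. Composing the identity of Lemma 11 with $\top_X$ gives $\sum_i e_i=\top_X$, so the left-hand factors sum to $\lambda\top_X-r'=r\in c_{\mathbf A}$. ∎

**Proposition** (Restatement of Proposition 8). For non-zero $A,B$ and $h\in c_{\mathbf A}<c_{\mathbf B}$ with residual $r$, we have $h+\nu\,a\otimes b=\nu h'+r\otimes b$ for some $a\in c_{\mathbf A}$, $b\in c_{\mathbf B}$, $h'\in c_{\mathbf A}\triangleleft c_{\mathbf B}$ and scalar $\nu$.

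*Proof.* Read (5), with $X=A^*$, as an equation between states. Multiplying by $\lambda$ and adding $r\otimes b$ gives $h+\lambda\,u_A\otimes b=\lambda g+r\otimes b$. Take an invertible $\mu$ with $a:=\mu u_A\in c_{\mathbf A}$, and put $\nu=\lambda\mu^{-1}$ and $h'=\mu g$. Then $h'$ satisfies (3) with $Z=A^*$, $n=g$, and $m$ equal to $\mu$ times the cup. (This scaled cup also appears in [16].) ∎

**Theorem** (Restatement of Theorem 10). $\mathrm{Caus}[\mathcal C]$ is a BV-category.

*Proof.* From Theorem 7 we use only the first equality, which says that $(\mathbf A<\mathbf B)^*=\mathbf A^*<\mathbf B^*$.

*Functoriality.* Let $f:\mathbf A\to\mathbf C$ and $f':\mathbf B\to\mathbf D$, and let $h\in c_{\mathbf A<\mathbf B}$ have residual $r$. Since $f';\pi\in c_{\mathbf B}^*$ for all $\pi\in c_{\mathbf D}^*$, the state $h;(f\otimes f')$ has residual $r;f$. So we may define $f<f':=f\otimes f'$.

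*Units.* Definition 6 gives $c_{\mathbf A<\mathbf I}=c_{\mathbf A}$ and $c_{\mathbf I<\mathbf A}=c_{\mathbf A}^{**}=c_{\mathbf A}$.

*Associativity.* Let $h\in c_{(\mathbf A<\mathbf B)<\mathbf C}$ have residual $m$, and let $m$ have residual $r\in c_{\mathbf A}$. By self-duality, every $k\in c_{\mathbf B<\mathbf C}^*$ has a residual $s\in c_{\mathbf B}^*$. Applying (2) along $C$ gives

$$h;(\mathrm{id}_{A\otimes B}\otimes\hat k)=m\otimes s .$$

Joining $B$ to $B^*$ gives $h;(\mathrm{id}_A\otimes k)=m(-,s)=r$. Hence $c_{(\mathbf A<\mathbf B)<\mathbf C}\subseteq c_{\mathbf A<(\mathbf B<\mathbf C)}$. For the reverse inclusion, apply this one to $\mathbf A^*,\mathbf B^*,\mathbf C^*$ and dualise.

*Interchange.* Let $w_\otimes$ swap the middle two wires of $A\otimes B\otimes C\otimes D$. Take $h\in c_{\mathbf A<\mathbf B}$ and $h'\in c_{\mathbf C<\mathbf D}$ with residuals $r$ and $s$, and take $\pi\in c_{\mathbf B\otimes\mathbf D}^*$. Feeding the $D$ output of $h'$ into $\pi$ defines a process $k:B\to C$. For $b\in c_{\mathbf B}$ we have $\pi(b,-)\in c_{\mathbf D}^*$, so $b;k=s$. By (2),

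$$(h\otimes h');w_\otimes;(\mathrm{id}_{A\otimes C}\otimes\pi)\;=\;h;(\mathrm{id}_A\otimes k)\;=\;r\otimes s .$$

Thus $(h\otimes h');w_\otimes$ has residual $r\otimes s\in c_{\mathbf A\otimes\mathbf C}$. By (4), $w_\otimes$ is a morphism of the required type. Transposing its instance at $\mathbf A^*,\mathbf B^*,\mathbf C^*,\mathbf D^*$ and using self-duality gives $w_{⅋}$.

*Coherence.* Every $*$-autonomous category is symmetric linearly distributive [5]. By Proposition 3, the process underlying the distributor is the distributor of $\mathcal C$, namely its associator. All three products have unit $\mathbf I$, so we take unitors for the two unit maps and the identity for the isomix map.

The forgetful functor now sends all three products to $\otimes$, and every structure map to a composite of associators, unitors and symmetries of $\mathcal C$. Such composites are natural. By symmetric monoidal coherence [13, Chapter XI], two of them with the same formal source and target are equal when they permute the variables in the same way. So the pentagon and triangle for $<$, and every axiom in Definition 9, hold in $\mathcal C$. Since the forgetful functor is faithful, they hold in $\mathrm{Caus}[\mathcal C]$. ∎
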